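# A short elementary proof of the Dutkay–Jorgensen theorem on covariant systems and martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen realized the covariant system of a filter on a projective limit, identified it with a space of martingales, and classified the operators that intertwine two such systems. We prove all of this from basic integration theory and orthogonal projections. The measure on the projective limit is obtained directly from Lebesgue measure, with no extension theorem. The classification of intertwiners reduces to a scalar first-order recursion.

## 1. The theorem

Let $(X,\mathfrak B,\mu)$ be a probability space, and let $r:X\to X$ be measurable, onto and finite-to-one. No topology is needed. Put
$$Lu(x)=\frac1{\#r^{-1}(x)}\sum_{r(y)=x}u(y).$$
As in [DJ07], we assume that $\mu$ is *strongly invariant*: for bounded measurable $u$, the function $Lu$ is measurable and $\int Lu\,d\mu=\int u\,d\mu$. Since $L((g\circ r)u)=g\,Lu$, this gives
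$$\int (g\circ r)\,u\,d\mu=\int g\,Lu\,d\mu\qquad(g\in L^\infty(\mu),\ u\in L^1(\mu)).\tag{1}$$
In particular, $r$ preserves $\mu$, and $L$ respects equality a.e. Throughout, $g$ ranges over $L^\infty(\mu)$, inner products are linear in the second variable, and $a/0=0$.

A *filter pair* $(m,h)$ consists of a bounded measurable $m:X\to\mathbb C$ and an integrable $h:X\to[0,\infty)$ such that
$$Rh=h\ \text{ a.e.},\qquad\text{where } Ru=L(|m|^2u).$$
The filter $m$ is *non-singular* if $m\ne0$ a.e. Write $m^{(n)}=\prod_{j=0}^{n-1}m\circ r^j$. Then
$$L(|m^{(n+1)}|^2u)=|m^{(n)}|^2Ru.\tag{2}$$
Set $\omega_n=|m^{(n)}|^2h\,\mu$. Integrating (2) repeatedly gives $\int g\,d\omega_n=\int R^n(gh)\,d\mu$, which is the definition of $\omega_n$ in [DJ07].

A *covariant system* for $(m,h)$ is a Hilbert space with a unitary $U$, a unital $*$-representation $\pi$ of $L^\infty(\mu)$, and a vector $\varphi$, such that
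$$U\pi(g)=\pi(g\circ r)U,\qquad U\varphi=\pi(m)\varphi,\qquad\langle\varphi,\pi(g)\varphi\rangle=\int gh\,d\mu,\tag{3}$$
and the vectors $U^{-n}\pi(g)\varphi$, $n\ge0$, have dense span.

The projective limit is
$$X_\infty=\{(x_0,x_1,\dots): r(x_{n+1})=x_n\text{ for all }n\}.$$
It has coordinate maps $\theta_n$ and the bijection $\hat r(x_0,x_1,\dots)=(r(x_0),x_0,x_1,\dots)$. The σ-algebras $\mathfrak B_n=\theta_n^{-1}\mathfrak B$ increase. Their members, the *cylinders*, form an algebra, which generates the σ-algebra of $X_\infty$. We regard a function on $X$ as a function on $X_\infty$ through $x_0$, and write $M_G$ for multiplication by $G$.

The main result of [DJ07] has two parts: the model (Theorems 5.3–5.5 and 6.1 there) and the classification of intertwiners (Theorem 7.2 and Corollary 7.3). We prove both.

**Theorem A (the model).** *Let $(m,h)$ be a filter pair.*

**(a)** *There is a unique measure $\hat\mu$ on $X_\infty$ with $\hat\mu\circ\theta_n^{-1}=\omega_n$ for all $n$. It satisfies $d(\hat\mu\circ\hat r)/d\hat\mu=|m|^2$.*

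**(b)** *On $H=L^2(\hat\mu)$ put*
$$UF=m\,(F\circ\hat r),\qquad\pi(g)=M_g,\qquad\varphi=1.$$
*Then $U$ is an isometry, (3) holds, and $UM_G=M_{G\circ\hat r}U$ for bounded measurable $G$. If $m$ is non-singular, then $U$ is unitary, and $(H,U,\pi,\varphi)$ is, up to unitary equivalence, the unique covariant system for $(m,h)$.*

**(c)** *Let $P_n$ be the projection onto $H_n=\{\xi\circ\theta_n:\xi\in L^2(\omega_n)\}$. Define $\Phi F=(\xi_n)_{n\ge0}$ by $P_nF=\xi_n\circ\theta_n$. Then $\Phi$ is a unitary from $H$ onto the space $\mathcal H$ of sequences $\xi_n\in L^2(\omega_n)$ such that*
$$R(\xi_{n+1}h)=\xi_nh\ \text{ a.e. on }\{m^{(n)}\neq0\},\qquad\sup_n\|\xi_n\|_{L^2(\omega_n)}<\infty,$$
*with inner product $\lim_n\langle\xi_n,\eta_n\rangle_{L^2(\omega_n)}$. Moreover, $P_nF\to F$ in norm and a.e., and*
$$\Phi UF=\big((m\circ r^n)\,\xi_{n+1}\big)_n,\qquad\Phi\pi(g)F=\big((g\circ r^n)\,\xi_n\big)_n,\qquad\Phi\varphi=(1,1,\dots).\tag{4}$$

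The qualifier "on $\{m^{(n)}\ne0\}$" reflects that $\xi_n$ is defined only $\omega_n$-a.e. It can be dropped when $m$ is non-singular.

**Theorem B (intertwiners).** *Let $(m,h)$ and $(m',h')$ be filter pairs with $m'$ non-singular, and mark the objects of the second pair with primes. For each $c\ge0$, the following three sets are in bijection.*

**(i)** *Operators $A:H\to H'$ with $\|A\|^2\le c$, $AU=U'A$ and $A\pi(g)=\pi'(g)A$.*

**(ii)** *Measurable functions $f$ on $X_\infty$, modulo $\hat\mu'$, with $|f|^2\hat\mu'\le c\hat\mu$ and $m'\,(f\circ\hat r)=mf$ $\hat\mu'$-a.e.*

**(iii)** *Measurable functions $h_0$ on $X$, modulo $\mu$, with $|h_0|^2\le chh'$ and $L(\overline{m'}mh_0)=h_0$ $\mu$-a.e.*

*The bijections are given by*
$$AF=fF,\qquad\langle\varphi',A\pi(g)\varphi\rangle=\int gf\,d\hat\mu'=\int gh_0\,d\mu,\tag{5}$$
$$f(x_0,x_1,\dots)=\lim_{n\to\infty}\frac{h_0(x_n)}{h'(x_n)}\prod_{j=1}^n\frac{m(x_j)}{m'(x_j)}\qquad\text{in $H'$ and $\hat\mu'$-a.e.}\tag{6}$$

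In [DJ07], condition (ii) is phrased using the decomposition $\hat\mu'=\Delta\hat\mu+\hat\mu'|_{X_\infty^s}$, where $\hat\mu(X^s_\infty)=0$. The two forms agree: $|f|^2\hat\mu'\le c\hat\mu$ says exactly that $f=0$ $\hat\mu'$-a.e. on $X_\infty^s$ and $|f|^2\Delta\le c$ $\hat\mu$-a.e. In that case $f\hat\mu'=f\Delta\hat\mu$. So the last equality in (5) is the formula
$$h_0=E_0^{\hat\mu'}(f)\,h'=E_0^{\hat\mu}(f\Delta)\,h$$
of [DJ07], where $E_0$ is conditional expectation given $x_0$.

**Corollary C (the commutant).** *Let $m$ be non-singular. The commutant of $U$ and $\pi$ consists of the operators $M_f$ with $f\in L^\infty(\hat\mu)$ and $f\circ\hat r=f$. The formula $h_0=E_0(f)h$ is a bijection from these $f$ onto the solutions of $Rh_0=h_0$ with $|h_0|\le\mathrm{const}\cdot h$. Its inverse is $f=\lim_n(h_0/h)\circ\theta_n$, with convergence a.e. and in $L^p(\hat\mu)$ for $1\le p<\infty$.*

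## 2. Earlier proofs, and what is new

**The model.** On the circle, the covariant system is due to Jorgensen [J01], and a solenoid realization appears in Dutkay [D04]. The general theorem is due to Dutkay and Jorgensen [DJ07]. They check that the $\omega_n$ are consistent, rely on Kolmogorov's extension theorem, and find the derivative by a second computation with powers of $R$. Later constructions also use Kolmogorov's theorem [DJ13, IM25], or the Riesz representation theorem on a compact projective limit [BLPRR, §6].

**The intertwiners.** On the circle, (i)↔(iii) is due to Dutkay [D02], including the sharp constant $c$. The general proof in [DJ07] follows the same plan.

- From $h_0$ to $A$, it builds a sesquilinear form at each level, proves boundedness and compatibility, passes to the limit, and verifies two covariance relations.
- From $A$ to $h_0$, it takes a Radon–Nikodym derivative and checks the eigenvalue equation. It then proves $|h_0|^2\le chh'$ by splitting off atoms, identifying the remaining measure space with an interval, and applying Lebesgue's differentiation theorem.

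The commutant theorem for matrix filters in [DR, §4] also uses sesquilinear forms. For a single transfer operator with $h=1$, there is a short classical martingale argument matching harmonic functions with invariant functions; see [DJ13, §2]. That argument does not treat two different filters, where the weight $\overline{m'}m$ is complex and the two measures need not be equivalent.

**What is new** is the proof, in two places.

1. *Theorem B becomes a direct consequence of the model.* An intertwiner is determined by $f=A\varphi$, which solves $U'f=\pi'(m)f$. By (4), this equation is a scalar first-order recursion. Its solution satisfies two identities, (14) and (15), which give both directions of (ii)↔(iii). The sesquilinear forms, the Radon–Nikodym theorem, the isomorphism theorem for measure spaces and Lebesgue differentiation all drop out.
2. *The measure is written down explicitly.* One affine substitution gives its derivative, and the marginals follow from the derivative. There is no consistency check, extension theorem or compactness argument.

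As by-products, Theorem B needs only $m'$ to be non-singular, and (6) extends the limit formula of [DJ07, Corollary 7.3] to two filters.

Some ingredients are borrowed. The random walk on preimages goes back to Conze and Raugi [CR] and is used in [DJ07, §8]. Coding it by one uniform variable is the classical device behind generalized baker's transformations [B89]. The maximal inequality in §3.3 is Doob's. Sections 3.2 and 3.3 follow [DJ07] in outline, with fewer computations. No result from the references is used in the proofs.

We use two standard consequences of the monotone class theorem. An inequality between finite measures that holds on cylinders holds on all measurable sets. Also, the functions $g\circ\theta_n$ form a dense subspace of $L^2(\hat\mu)$.

## 3. Proof of Theorem A

### 3.1. The measure

On each fibre $r^{-1}(x)$, take probabilities $p(y)$ proportional to $|m(y)|^2h(y)$, or equal probabilities if these numbers all vanish. Put
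$$Tu(x)=\sum_{r(y)=x}p(y)u(y).$$
Then $Tu=R(hu)/Rh$ where $Rh>0$, and $Tu=Lu$ elsewhere. So $T$ preserves measurability, and $h\,Tu=R(hu)$ a.e.

For each $x$, cut $[0,1)$ into intervals $I_y=[a_y,a_y+p(y))$, one for each $y\in r^{-1}(x)$, in any order. Define a map of $X\times[0,1)$ into itself by
$$B(x,t)=\Big(y,\frac{t-a_y}{p(y)}\Big)\qquad(r(y)=x,\ t\in I_y).$$
Let $\gamma(x,t)\in X_\infty$ be the sequence of first coordinates of $B^n(x,t)$, $n\ge0$. For fixed $x$, each entry of $\gamma(x,t)$ is a step function of $t$. So for bounded measurable $F$ on $X_\infty$ we may define
$$QF(x)=\int_0^1F(\gamma(x,t))\,dt.$$

The sequence $\gamma(x,t)$ starts at $x$, so $Q(gF)=g\,QF$. Also $\hat r^{-1}\circ\gamma=\gamma\circ B$, so substituting $t=a_y+p(y)s$ on each $I_y$ gives
$$Q(F\circ\hat r^{-1})=TQF.$$
In particular, $Q(g\circ\theta_n)=T^ng$ is measurable. By the monotone class theorem, every $QF$ is measurable.

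Define $\hat\mu(E)=\int h\,Q1_E\,d\mu$. This is a finite measure, by monotone convergence, and its zeroth marginal is $h\mu$. Furthermore,
$$\int F\circ\hat r^{-1}\,d\hat\mu=\int R(h\,QF)\,d\mu=\int|m|^2h\,QF\,d\mu=\int|m|^2F\,d\hat\mu.\tag{7}$$
This is the derivative formula. It extends to all measurable $F\ge0$.

Take $F=g\circ\theta_n$ in (7), and recall that $x_0=r^n(x_n)$. We find that the $(n+1)$-st marginal is $|m\circ r^n|^2$ times the $n$-th. Hence the $n$-th marginal is $\omega_n$. The marginals determine $\hat\mu$ on cylinders, which gives uniqueness. This proves (a).

### 3.2. The operators

Applying (7) to $|F|^2\circ\hat r$ gives $\int|UF|^2d\hat\mu=\int|F|^2d\hat\mu$ for every measurable $F$. So $U$ is an isometry. The relations (3) and $UM_G=M_{G\circ\hat r}U$ are immediate from the definitions.

Every $UF$ vanishes where $m=0$, and $U\big((F/m)\circ\hat r^{-1}\big)=1_{\{m\ne0\}}F$. Therefore
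$$UU^*F=1_{\{m\ne0\}}F,\qquad U^*F=(F/m)\circ\hat r^{-1}.\tag{8}$$
Since $\theta_n\circ\hat r^n=\theta_0$, we also have
$$U^nM_{g\circ\theta_n}=\pi(g)U^n,\qquad\text{and hence}\qquad U^n(g\circ\theta_n)=\pi(gm^{(n)})\varphi.\tag{9}$$
If $m$ is non-singular, then $U$ is unitary by (8). By (9), the vectors $U^{-n}\pi(g)\varphi$ then include all the functions $g\circ\theta_n$, which are dense. So we have a covariant system.

For uniqueness, put $v_n(g)=U^{-n}\pi(g)\varphi$ in any covariant system for $(m,h)$. By (3),
$$v_n(g)=v_{n+1}(m\,(g\circ r)),\qquad\|v_n(g)\|^2=\int|g|^2h\,d\mu.$$
So the ranges of the linear maps $v_n$ increase, and matching the vectors $v_n(g)$ of two systems defines a unitary. This unitary respects $\varphi$, $U$ and $\pi$, because
$$\varphi=v_0(1),\qquad U^{-1}v_n(g)=v_{n+1}(g),\qquad\pi(a)v_n(g)=v_n((a\circ r^n)g).$$
This proves (b).

### 3.3. The martingales

The closed subspaces $H_n$ increase and have dense union, so $P_nF\to F$ in norm. Conversely, let $F_n\in H_n$ be a norm-bounded sequence with $P_nF_{n+1}=F_n$. Its increments are orthogonal, so it converges, and its limit $F$ satisfies $P_nF=F_n$.

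For $\xi\in L^2(\omega_{n+1})$, equations (1) and (2) give
$$\langle g\circ\theta_n,\xi\circ\theta_{n+1}\rangle=\int(\bar g\circ r)\,|m^{(n+1)}|^2\xi h\,d\mu=\int\bar g\,|m^{(n)}|^2R(\xi h)\,d\mu.$$
Thus $P_n(\xi\circ\theta_{n+1})=\eta\circ\theta_n$ if and only if $R(\xi h)=\eta h$ a.e. on $\{m^{(n)}\ne0\}$. It follows that $\Phi$ is a unitary onto $\mathcal H$.

We have
$$U(\xi\circ\theta_{n+1})=((m\circ r^n)\xi)\circ\theta_n.$$
So $UH_{n+1}\subset H_n$, while $U^*H_n\subset H_{n+1}$ by (8). Hence $P_nU=P_nUP_{n+1}=UP_{n+1}$. Likewise, $M_{g\circ\theta_n}$ and its adjoint preserve $H_n$, so they commute with $P_n$. Since $\pi(g)=M_{g\circ r^n\circ\theta_n}$, these two facts give (4). The second fact also gives
$$\|1_EP_nF\|=\|P_n(1_EF)\|\le\|1_EF\|\qquad(E\in\mathfrak B_n).\tag{10}$$

For a.e. convergence, fix $k$ and $\varepsilon>0$, and put $G=F-P_kF$. Let $D_n\in\mathfrak B_n$ be the set on which $n$ is the first index with $|P_nG|>\varepsilon$. By (10), $\varepsilon^2\hat\mu(D_n)\le\|1_{D_n}G\|^2$. Summing over these disjoint sets gives
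$$\hat\mu\Big\{\sup_{n\ge k}|P_nF-P_kF|>\varepsilon\Big\}\le\varepsilon^{-2}\|F-P_kF\|^2.$$
The right side tends to $0$ as $k\to\infty$. So $(P_nF)$ is Cauchy a.e., and its pointwise limit is its norm limit $F$. This proves (c). ∎

## 4. Proof of Theorem B

A function with $|f|^2\hat\mu'\le c\hat\mu$ lies in $H'$, since $\hat\mu$ is finite. The equation in (ii) is then the scaling equation
$$U'f=\pi'(m)f.\tag{11}$$

### 4.1. The bijection (i)↔(ii)

Given $A$, put $f=A\varphi$. Applying $A$ to $U\varphi=\pi(m)\varphi$ gives (11). By (9),
$$U'^nA(g\circ\theta_n)=A\pi(g)U^n\varphi=\pi'(g)U'^nf=U'^n\big((g\circ\theta_n)f\big).$$
Hence $A(g\circ\theta_n)=(g\circ\theta_n)f$. Taking $g$ to be an indicator function gives $|f|^2\hat\mu'\le c\hat\mu$ on cylinders, and therefore on all measurable sets. So $M_f:H\to H'$ is well defined and bounded, and $A=M_f$ by density.

Conversely, if $f$ satisfies (ii), then $\|M_f\|^2\le c$, and $M_f$ intertwines $\pi$ with $\pi'$. Also $U'(fF)=mf\,(F\circ\hat r)=f\,UF$.

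### 4.2. The bijection (ii)↔(iii)

Since $m'$ is non-singular and $r$ preserves $\mu$, every $\omega_n'$ has the same null sets as $h'\mu$. We may therefore treat the elements of $L^2(\omega_n')$ as functions, defined $\mu$-a.e., that vanish where $h'=0$.

Let $f\in H'$, and write $\Phi'f=(\xi_n)$ and $h_0=\xi_0h'$. By (4), equation (11) is equivalent to the recursion
$$(m'\circ r^n)\,\xi_{n+1}=(m\circ r^n)\,\xi_n\qquad(n\ge0),\tag{12}$$
that is, to
$$\xi_n=q_n\,\frac{h_0}{h'},\qquad\text{where } q_n=\frac{m^{(n)}}{m'^{(n)}}.\tag{13}$$

For *any* measurable $h_0$ that vanishes where $h'=0$, the sequence (13) satisfies
$$R'(\xi_{n+1}h')-\xi_nh'=q_n\,\big(L(\overline{m'}mh_0)-h_0\big),\tag{14}$$
$$|\xi_n|^2\,\omega_n'=|m^{(n)}|^2\,\frac{|h_0|^2}{h'}\,\mu.\tag{15}$$
Identity (14) follows from $|m'|^2q_{n+1}=(q_n\circ r)\,\overline{m'}m$. Identity (15) follows from the definition of $\omega'_n$.

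*From (ii) to (iii).* If $f$ satisfies (ii), then $\Phi'f$ has the form (13) and lies in $\mathcal H'$. So (14) with $n=0$ gives $L(\overline{m'}mh_0)=h_0$. For $C\in\mathfrak B$, equations (15) and (10) give
$$\int_C\frac{|h_0|^2}{h'}\,d\mu=\|1_CP_0'f\|^2\le\|1_Cf\|^2\le c\int_Ch\,d\mu.$$
Hence $|h_0|^2\le chh'$ a.e.

*From (iii) to (ii).* If $h_0$ satisfies (iii), it vanishes a.e. where $h'=0$. Define $\xi_n$ by (13). By (15), $|\xi_n|^2\omega_n'\le c\,\omega_n$, so $\|\xi_n\|^2\le c\int h\,d\mu$. Together with (14), this shows that $(\xi_n)\in\mathcal H'$. Thus $(\xi_n)=\Phi'f$ for a unique $f\in H'$, and this $f$ solves (11). A cylinder $E$ lies in $\mathfrak B_n$ for all large $n$, so
$$\int_E|f|^2\,d\hat\mu'=\lim_n\int_E|\xi_n\circ\theta_n|^2\,d\hat\mu'\le c\,\hat\mu(E).$$
Hence $|f|^2\hat\mu'\le c\hat\mu$.

The two maps are mutually inverse by (13). Formula (5) holds because
$$\int gf\,d\hat\mu'=\int g\,P_0'f\,d\hat\mu'=\int g\,\xi_0h'\,d\mu.$$
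Formula (6) is the statement $P'_nf\to f$, since $m^{(n)}(x_n)=m(x_1)\cdots m(x_n)$. ∎

**Proof of Corollary C.** Take $(m',h')=(m,h)$. Then (ii) says that $|f|^2\le c$ and $f\circ\hat r=f$ a.e., while (iii) says that $|h_0|\le\sqrt c\,h$ and $Rh_0=h_0$. Formula (6) becomes $f=\lim_n(h_0/h)\circ\theta_n$. These functions are bounded by $\sqrt c$, so they also converge in $L^p$ for $p<\infty$. ∎

## 5. Complement: singular filters

For singular $m$, Dutkay and Jorgensen construct a covariant system from positive definite kernels and then embed $H$ in it [DJ07, Corollary 3.6 and Theorem 6.5]. Both statements also follow from the model.

By (8), $K=(UH)^\perp$ is the space of functions in $H$ that vanish where $m\ne0$. On $\tilde H=H\oplus K\oplus K\oplus\cdots$ put
$$\tilde U(F,G_1,G_2,\dots)=(UF+G_1,G_2,G_3,\dots),$$
$$\tilde\pi(g)=\pi(g)\oplus\pi(g\circ r)\oplus\pi(g\circ r^2)\oplus\cdots.$$
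Then $\tilde U$ is unitary. These operators extend $U$ and $\pi(g)$, and they satisfy (3) with the same $\varphi\in H$.

By (9),
$$g\circ\theta_n=\tilde U^{-n}\tilde\pi(g)\tilde U^n\varphi=\tilde U^{-n}\tilde\pi(gm^{(n)})\varphi.$$
So the closed span of the vectors $\tilde U^{-n}\tilde\pi(g)\varphi$ contains $H$. This span is invariant under $\tilde U^{-1}$, and $\tilde U^{-j}$ maps $K\subset H$ onto the $j$-th added summand. The span is therefore all of $\tilde H$.

Thus $(\tilde H,\tilde U,\tilde\pi,\varphi)$ is a covariant system for $(m,h)$. It is unique by the uniqueness argument of §3.2, which did not use non-singularity. The inclusion $H\subset\tilde H$ is the required embedding.
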